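\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Zar}{\operatorname{Zar}}
\newcommand{\Kr}{\operatorname{Kr}}
\newcommand{\SStar}{\mathtt{SStar}}
\newcommand{\SStarf}{\mathtt{SStar}_{f}}
\newcommand{\SStarsp}{\mathtt{SStar}_{sp}}
\newcommand{\SStarspf}{\mathtt{SStar}_{f,sp}}
\newcommand{\SStarval}{\mathtt{SStar}_{val}}
\newcommand{\SStareabf}{\mathtt{SStar}_{f,eab}}
\newcommand{\SStarstf}{\widetilde{\mathtt{SStar}}}
\newcommand{\FF}{\overline{\boldsymbol{F}}}
\newcommand{\f}{\boldsymbol{f}}
\newcommand{\cont}{\boldsymbol{c}}
\newcommand{\V}{\mathtt{V}}
\newcommand{\U}{\mathtt{U}}
\newcommand{\W}{\mathtt{W}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eab}{\texttt{eab}}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\theoremstyle{definition}
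\newtheorem{oss}[teor]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Explicit rings for spectral spaces of semistar operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spectral spaces, semistar operations, Zariski topology, Kronecker function ring}
\subjclass[2020]{13A15, 13G05, 13A18, 14A05}

\begin{abstract}
We give a short proof of the theorem of Finocchiaro, Fontana and Spirito that, on any integral domain, the stable semistar operations of finite type and the \eab\ semistar operations of finite type form spectral spaces. Each space is identified with the family of subsets of a set that obey a few finitary rules, and every such family is shown to be the prime spectrum of an explicit ring. The proof uses neither ultrafilters nor Hochster's characterization of spectral spaces, and the \eab\ case does not pass through Kronecker function rings. We then reprove the homeomorphism between the \eab\ space and the stable space of the Kronecker function ring.
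\end{abstract}

\maketitle

\section{Introduction}

Star operations go back to W. Krull's work of 1936 \cite{Krull}; the wider class of semistar operations was named by Okabe and Matsuda in 1994 \cite{OM}. In 2014, Finocchiaro and Spirito \cite{FiSp} put a Zariski topology on the set of semistar operations of a domain $D$. They proved that the operations of finite type form a spectral space, that is, a space homeomorphic to the prime spectrum of a ring.

Finocchiaro, Fontana and Spirito obtained the same conclusion for two subspaces: the stable (equivalently, spectral) operations of finite type, and the \eab\ operations of finite type \cite[Theorems 4.6 and 5.11]{FFS}. For the first, they study infima and suprema of spectral operations and apply the ultrafilter criterion of \cite{Fi}. They reduce the second to the first through a homeomorphism involving the Kronecker function ring $\Kr(D)$. A later approach \cite{Vietoris} proves that the nonempty inverse-closed subsets of a spectral space form a spectral space, and applies this to $\spec(D)$ and to the Riemann-Zariski space of $D$. Both routes rest on Hochster's theorem \cite{Ho}, and it is pointed out in \cite{FFS} that the proofs given there do not exhibit a ring.

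Our aim is to prove these results directly from the definitions. A stable operation $\star$ of finite type is recorded by the finitely generated ideals $J$ such that $1\in J^\star$, and an \eab\ operation of finite type by the pairs of finitely generated fractional ideals such that $F\subseteq G^\star$. The sets that occur are characterized by three rules in the first case (Section \ref{sect:spectral}) and by five in the second (Section \ref{sect:eab}), each rule having finitely many premises and one conclusion. Section \ref{sect:ring} writes down a ring whose spectrum is the family of all sets obeying any given rules of this kind. This is the whole proof of spectrality; it quotes no result and involves no compactness argument. Section \ref{sect:kr} proves the remaining assertions of \cite[Theorem 5.11]{FFS}, which concern $\Kr(D)$, from the Dedekind-Mertens lemma and basic valuation theory.

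Several ingredients are borrowed. The first encoding is a finitely generated form of the localizing systems of Fontana and Huckaba \cite{FoHu}. The second is Lorenzen's view of ideal systems as relations, for which see \cite{CLN}. Families defined by finitary rules are algebraic lattices of sets, whose spectrality is known \cite[7.2.12]{DST} and has been applied to closure operations in \cite{Suprema}. The indeterminates and valuations of Section \ref{sect:ring} come from Hochster's construction, and our ring is an infinite version of the one attached to a finite space by Schr\"oer \cite{Sch}, following Ershov \cite{Er}. Schr\"oer computes its spectrum by pushouts and induction on the dimension, and then passes to a limit; here one divisibility lemma takes the place of these steps. What we add is this direct computation, and the observation that the two encodings make the earlier machinery unnecessary.

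\section{Preliminaries}

Let $D$ be an integral domain and $K$ its quotient field. We write $\FF(D)$ for the set of nonzero $D$-submodules of $K$ and $\f(D)$ for the set of finitely generated ones, and we put $(E:J):=\{z\in K\mid zJ\subseteq E\}$.

A \emph{semistar operation} on $D$ is an order-preserving map $E\mapsto E^\star$ of $\FF(D)$ to itself such that $E\subseteq E^\star=(E^\star)^\star$ and $(zE)^\star=zE^\star$ for $0\neq z\in K$. It is \emph{of finite type} if $E^\star$ is always the union of the $G^\star$ with $G\in\f(D)$, $G\subseteq E$. It is \emph{stable} if $(E\cap E')^\star=E^\star\cap E'^\star$ for all $E,E'\in\FF(D)$. It is \eab\ if $FG\subseteq(FH)^\star$ implies $G\subseteq H^\star$ for all $F,G,H\in\f(D)$. For any semistar operation and any $F,G,H\in\FF(D)$,
\begin{equation}\label{eq:mult}
F\subseteq G^\star\ \Longrightarrow\ FH\subseteq(GH)^\star,
\end{equation}
because $hF\subseteq(hG)^\star$ for each nonzero $h\in H$.

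A nonempty family $Z$ of overrings of $D$ defines the operation $\wedge_Z:E\mapsto\bigcap_{T\in Z}ET$. It is called \emph{valuative} if $Z$ lies in the set $\Zar(D)$ of valuation overrings of $D$. If $Z=\{D_P\mid P\in Y\}$ with $\emptyset\neq Y\subseteq\spec(D)$, it is called \emph{spectral} and is denoted by $s_Y$.

The set of all semistar operations is $\SStar(D)$. The subscripts $f$, $sp$, $val$ and $eab$ select those that are of finite type, spectral, valuative and \eab, and $\SStarstf(D)$ is the set of stable operations of finite type. All these sets carry the \emph{Zariski topology}, generated by the sets $\V_E:=\{\star\mid 1\in E^\star\}$ for $E\in\FF(D)$. We keep the same symbols for the traces of open sets on subspaces. For $F,G\in\f(D)$, the set
$$
\W(F,G):=\{\star\mid F\subseteq G^\star\}
$$
is open: it equals $\bigcap_i\V_{z_i^{-1}G}$ if $z_1,\dots,z_n$ are nonzero generators of $F$. On $\SStarf(D)$, the set $\V_E$ is the union of the $\V_G=\W(D,G)$ with $G\in\f(D)$, $G\subseteq E$. Hence the $\V_G$ form a subbasis of $\SStarf(D)$, and so do the $\W(F,G)$.

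\section{Spaces defined by finitary rules}\label{sect:ring}

A \emph{rule} on a set $S$ is a pair $(A,s)$, where $s\in S$ and $A$ is a finite, possibly empty, subset of $S$. A subset $x$ of $S$ \emph{obeys} the rule if $A\subseteq x$ implies $s\in x$. Fix a collection of rules, and let $\XX$ be the family of subsets obeying all of them, with the topology generated by the sets $\U_s:=\{x\in\XX\mid s\in x\}$. Clearly $\XX$ is closed under intersections.

Let $L:=\mathbb{Q}(X_s\mid s\in S)$ be a field of rational functions. For $x\in\XX$, let $v_x$ be the integer-valued valuation of $L$ that assigns to a nonzero polynomial the least degree of its monomials in the variables $X_s$ with $s\notin x$; as usual, $v_x(0)=\infty$. It is trivial on the subfield $L_x:=\mathbb{Q}(X_s\mid s\in x)$. Define $R$ to be the set of functions $f:\XX\to L$ such that:
\begin{enumerate}[(R1)]
\item for some finite $A\subseteq S$, the value $f(x)$ depends only on $x\cap A$;
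\item $f(x)\in L_x$ for every $x\in\XX$;
\item $v_x(f(y)-f(x))>0$ whenever $x\subseteq y$.
\end{enumerate}
If $x\subseteq y$, then $f(x)$ and $f(y)$ lie in the valuation ring of $v_x$ and are congruent modulo its maximal ideal. Hence $R$ is a ring under pointwise operations, and
\begin{equation}\label{eq:up}
x\subseteq y\ \text{ and }\ f(x)\neq0\ \Longrightarrow\ v_x(f(y))=0,\ \text{ so that } f(y)\neq 0.
\end{equation}
For $s\in S$, let $t_s(x)$ be $X_s$ if $s\in x$, and $0$ otherwise; then $t_s\in R$. For finite $A\subseteq S$, the product $t_A:=\prod_{s\in A}t_s$ is nonzero exactly at the points that contain $A$.

\begin{lemma}\label{null}
Let $f,g\in R$. If $f$ vanishes wherever $g$ does, then $f^N\in gR$ for some $N\geq1$. In particular, every prime ideal containing $g$ contains $f$.
\end{lemma}
\begin{proof}
By (R1), $g$ takes finitely many values. Write the nonzero ones as quotients of polynomials, and choose $N\geq 1$ greater than the degrees of the numerators. Then $v_x(g(y))<N$ for all $x,y\in\XX$ with $g(y)\neq0$. Set $h:=f^N/g$ where $g\neq0$, and $h:=0$ elsewhere. Then $gh=f^N$, and $h$ satisfies (R1) and (R2).

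To check (R3), let $x\subseteq y$. If $g(x)\neq0$, then $g(x)$ and $g(y)$ are congruent units for $v_x$, so $h(x)$ and $h(y)$ are congruent. If $g(x)=0$, then $f(x)=h(x)=0$ and $v_x(f(y))\geq1$. So either $h(y)=0$ or $v_x(h(y))\geq N-v_x(g(y))>0$.
\end{proof}

\begin{prop}\label{ring}
The map $x\mapsto P_x:=\{f\in R\mid f(x)=0\}$ is a homeomorphism from $\XX$ onto $\spec(R)$. It carries $\U_s$ onto the principal open set defined by $t_s$.
\end{prop}
\begin{proof}
Each $P_x$ is prime, and $x=\{s\mid t_s\notin P_x\}$, so the map is injective.

Let $P$ be any prime of $R$, and put $x:=\{s\mid t_s\notin P\}$. If $(A,s)$ is one of the rules, then $t_A$ vanishes wherever $t_s$ does. By Lemma \ref{null}, $t_A\notin P$ implies $t_s\notin P$; that is, $x$ obeys the rule. Thus $x\in\XX$. To show that $P=P_x$, take $f\in R$, choose $A$ as in (R1), and set $u:=t_{A\cap x}\notin P$.

Suppose that $f(x)\neq0$. If $y\supseteq A\cap x$, then $f(x\cap y)=f(x)\neq0$, and so $f(y)\neq0$ by \eqref{eq:up}. Hence $u$ vanishes wherever $f$ does, and $f\notin P$.

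Suppose that $f(x)=0$, and let $g:=\sum_{s\in A\setminus x}t_s\in P$. If $g(y)=0$ and $u(y)\neq0$, then $y\cap A=x\cap A$, so $f(y)=0$. Hence $uf$ vanishes wherever $g$ does. Therefore $uf\in P$, and $f\in P$.

The map is thus bijective. It carries $\U_s$ onto $\{P\mid t_s\notin P\}$, so it is open. It is continuous because, as we saw in the first case, $f(x)\neq0$ forces $f$ to be nonzero on the neighborhood $\bigcap_{s\in A\cap x}\U_s$ of $x$.
\end{proof}

\begin{oss}
A reader who accepts Hochster's theorem and does not want the ring can replace this section by one sentence. Each rule involves finitely many coordinates, so $\XX$ is closed in the product $\{0,1\}^S$ of discrete spaces, and hence it is spectral by \cite[Proposition 9]{Ho}.
\end{oss}

\section{Stable and spectral operations of finite type}\label{sect:spectral}

Let $S$ be the set of nonzero finitely generated ideals of $D$. Consider the following rules for a subset $\MM$ of $S$, where $J$ and $J'$ range over $S$:
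\begin{enumerate}[(S1)]
\item $D\in\MM$;
\item if $J\in\MM$, then $J'\in\MM$ (one rule for each inclusion $J\subseteq J'$);
\item if $J,J'\in\MM$, then $JJ'\in\MM$.
\end{enumerate}

\begin{prop}\label{stable}
The map $\star\mapsto\MM_\star:=\{J\in S\mid 1\in J^\star\}$ is a homeomorphism from $\SStarstf(D)$ onto the space defined by {\rm(S1)--(S3)}.
\end{prop}
\begin{proof}
The set $\MM_\star$ obeys (S1) and (S2) trivially, and (S3) by \eqref{eq:mult}. Let $0\neq z\in K$. By stability, $z\in E^\star$ if and only if $1\in(z^{-1}E\cap D)^\star$. As $\star$ is of finite type, this means that $z^{-1}E$ contains a member of $\MM_\star$. So, with $\MM=\MM_\star$,
\begin{equation}\label{eq:stable}
E^\star=\bigcup\{(E:J)\mid J\in\MM\},
\end{equation}
and the map is injective.

Conversely, let $\MM$ obey the rules, and define $\star$ by \eqref{eq:stable}. The union is directed by (S3), so $E^\star$ is a module, and it contains $E$ by (S1). Plainly $\star$ preserves inclusions and commutes with multiplication by nonzero scalars. Now let $J,J'$ denote members of $\MM$.
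\begin{itemize}
\item If $zJ\subseteq E^\star$, then $zJ$, being finitely generated, lies in some $(E:J')$, and so $z\in(E:JJ')$. Hence $(E^\star)^\star=E^\star$.
\item If $zJ\subseteq E$ and $z\neq0$, then $z\in(zJ)^\star$. Hence $\star$ is of finite type.
\item If $zJ\subseteq E$ and $zJ'\subseteq E'$, then $zJJ'\subseteq E\cap E'$. Hence $\star$ is stable.
\end{itemize}
Moreover, $\MM_\star=\MM$ by (S2), so the map is bijective. It carries $\V_J$ onto $\U_J$ for each $J\in S$. These $\V_J$ form a subbasis, since by \eqref{eq:stable} every $\V_E$ is the union of the $\V_J$ with $J\in S$, $J\subseteq E$.
\end{proof}

The next fact is well known \cite{FoHu}; we include the argument for completeness.

\begin{lemma}\label{sp}
$\SStarstf(D)=\SStarspf(D)$.
\end{lemma}
\begin{proof}
Spectral operations are stable because localization commutes with finite intersections. Given $\star\in\SStarstf(D)$, let $Y$ be the set of primes that contain no member of $\MM_\star$; note that $(0)\in Y$. By \eqref{eq:stable}, $E^\star\subseteq ED_P$ for all $P\in Y$. If $z\notin E^\star$, the ideal $\{a\in D\mid az\in E\}$ contains no member of $\MM_\star$. By Zorn's lemma it lies in an ideal $P$ that is maximal with this property. By (S1) and (S3), $P$ is prime. Then $P\in Y$ and $z\notin ED_P$. Hence $\star=s_Y$.
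\end{proof}

\begin{teor}\label{main-stable}
For every integral domain $D$, the space $\SStarstf(D)=\SStarspf(D)$ is spectral.
\end{teor}
\begin{proof}
Combine Propositions \ref{stable} and \ref{ring}.
\end{proof}

\section{The space of \eab\ operations of finite type}\label{sect:eab}

Now take $S:=\f(D)\times\f(D)$, so that a subset of $S$ is a relation $\leq$ on $\f(D)$. Consider the following rules, where $F,G,H$ range over $\f(D)$ and $z$ over $K\setminus\{0\}$:
\begin{enumerate}[(E1)]
\item $F\leq G$ (one rule for each inclusion $F\subseteq G$);
\item if $F\leq G$ and $G\leq H$, then $F\leq H$;
\item if $F\leq H$ and $G\leq H$, then $F+G\leq H$;
\item if $F\leq G$, then $zF\leq zG$;
\item if $FG\leq FH$, then $G\leq H$.
\end{enumerate}
Given a semistar operation $\star$, write $F\leq_\star G$ when $F\subseteq G^\star$.

\begin{prop}\label{eab}
The map $\star\mapsto{\leq_\star}$ is a homeomorphism from $\SStarf(D)$ onto the space defined by {\rm(E1)--(E4)}. It carries $\SStareabf(D)$ onto the space defined by {\rm(E1)--(E5)}.
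\end{prop}
\begin{proof}
The relation $\leq_\star$ obeys (E1)--(E4). It determines $G^\star$ for each $G\in\f(D)$, and hence it determines $\star$.

Conversely, let $\leq$ obey (E1)--(E4). For $E\in\FF(D)$, put
$$
\mathcal{F}(E):=\{F\in\f(D)\mid F\leq G\text{ for some }G\in\f(D)\text{ with }G\subseteq E\},
$$
and let $E^\star$ be the union of this family. By (E1)--(E3), the family contains the nonzero finitely generated submodules of $E$, and it is closed under finite sums and under passage to nonzero finitely generated submodules. So $E^\star$ is a module containing $E$, and its nonzero finitely generated submodules are exactly the members of $\mathcal{F}(E)$.

The map $\star$ preserves inclusions, and it commutes with nonzero scalars by (E4). If $F\in\mathcal{F}(E^\star)$, then $F\leq G$ for some $G\in\mathcal{F}(E)$, so $F\in\mathcal{F}(E)$ by (E2). Hence $(E^\star)^\star=E^\star$. For $G\in\f(D)$, rules (E1) and (E2) give $\mathcal{F}(G)=\{F\mid F\leq G\}$. This shows both that $\star$ is of finite type and that $\leq_\star$ is the given relation.

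The map is therefore bijective, and it carries the subbasic sets $\W(F,G)$ onto the subbasic sets $\U_{(F,G)}$. Finally, (E5) is the definition of an \eab\ operation.
\end{proof}

\begin{teor}\label{main-eab}
For every integral domain $D$, the spaces $\SStareabf(D)$ and $\SStarf(D)$ are spectral.
\end{teor}
\begin{proof}
Combine Propositions \ref{eab} and \ref{ring}.
\end{proof}

\begin{oss}
(a) By Proposition \ref{ring}, each $\W(F,G)$ is a quasi-compact open subset of $\SStarf(D)$, so it is open and closed in the constructible topology. Each instance of (E5) thus defines a closed set in that topology. It follows that $\SStareabf(D)$ is constructibly closed in $\SStarf(D)$, as stated in \cite[Remark 5.12]{FFS}.

(b) The corresponding claim for $\SStarstf(D)$, made in \cite[Remark 4.7]{FFS}, fails in general; this explains why Section \ref{sect:spectral} uses different coordinates. The obstruction is the one found by Spirito for spaces of localizations \cite[Theorem 3.2]{Sp}. Let
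$$
D:=\mathbb{Q}[y_n,zy_n\mid n\geq1]\subseteq C:=\mathbb{Q}[z,y_1,y_2,\dots].
$$
If the claim held, $\Omega:=\W(zD,D)\cap\SStarstf(D)$ would be quasi-compact, because the constructible topology is compact \cite[Theorem 1]{Ho}. By \eqref{eq:stable}, $\Omega$ is the directed union of the $\V_J$, where $J$ ranges over the nonzero finitely generated ideals with $zJ\subseteq D$. As $D$ is spanned by monomials and contains no positive power of $z$, each such $J$ lies in the prime $P:=(y_1,\dots,y_n)C\cap D$ for some $n$. But $z=zy_{n+1}/y_{n+1}\in D_P$, so $s_{\{P\}}\in\Omega\setminus\V_J$. Hence $\Omega$ is not quasi-compact.
\end{oss}

\section{The Kronecker function ring}\label{sect:kr}

It remains to compare the \eab\ operations on $D$ with the spectral operations on its Kronecker function ring. For $f\in K[X]$, let $\cont(f)$ be the $D$-module generated by the coefficients of $f$. Every member of $\f(D)$ has this form. For an \eab\ operation $\ast$, set
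$$
\Kr(D,\ast):=\{f/g\mid f,g\in K[X],\ g\neq0,\ \cont(f)\subseteq\cont(g)^\ast\}.
$$
If $V\in\Zar(D)$ has valuation $v$, its Gaussian extension $V(X)$ is the ring of the valuation $\sum a_iX^i\mapsto\min_i v(a_i)$ of $K(X)$. So $f/g\in V(X)$ if and only if $\cont(f)\subseteq\cont(g)V$. Therefore the \emph{Kronecker function ring} of $D$ is
$$
B:=\Kr(D):=\Kr(D,\wedge_{\Zar(D)})=\bigcap\{V(X)\mid V\in\Zar(D)\}.
$$
We also have $EV(X)\cap K=EV$ for all $E\in\FF(D)$, because $V(X)\cap K=V$ and $FV$ is principal for $F\in\f(D)$.

The next two lemmas are classical, and we prove just what is needed. The first follows Halter-Koch \cite{HK}; the second is due to Krull for star operations (see \cite[Section 32]{Gi}, and \cite{FoLo} for semistar operations). Recall that the valuation overrings of a B\'ezout domain are exactly its localizations at prime ideals.

\begin{lemma}\label{bezout}
Let $T$ be a ring between $D[X]$ and $K(X)$ such that $\cont(f)\subseteq fT$ for all $f\in K[X]$. Then $fT=\cont(f)T$ for all such $f$, the ring $T$ is B\'ezout, and every valuation overring of $T$ has the form $V(X)$ with $V\in\Zar(D)$. In particular, $B\subseteq T$.
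\end{lemma}
\begin{proof}
Since $X\in T$, we have $f\in\cont(f)T$, whence $fT=\cont(f)T$. For nonzero $f,g\in K[X]$ and $n>\deg f$, we have $\cont(f+X^ng)=\cont(f)+\cont(g)$, so $fT+gT=(f+X^ng)T$. Taking common denominators, we see that $T$ is B\'ezout. If $W$ is a valuation overring of $T$, the equality $fW=\cont(f)W$ says that the value of $f$ is the least value of its coefficients. So $W=V(X)$ with $V=W\cap K$. Finally, $T$ is the intersection of its localizations at primes, and each of them contains $B$.
\end{proof}

The lemma applies to $B$ itself. Hence $\theta(Q):=B_Q\cap K$ defines a bijection $\theta:\spec(B)\to\Zar(D)$, and $B_Q=\theta(Q)(X)$. This is the homeomorphism of Dobbs and Fontana \cite{DoFo}, but we shall use only that it is bijective.

\begin{lemma}\label{krull}
If $\ast\in\SStareabf(D)$, then $T:=\Kr(D,\ast)$ is a B\'ezout overring of $B$, and $ET\cap K=E^\ast$ for all $E\in\FF(D)$.
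\end{lemma}
\begin{proof}
The Dedekind-Mertens lemma \cite[Theorem 28.1]{Gi} states that, for nonzero $f,h\in K[X]$, there is an $n$ such that $\cont(h)^{n+1}\cont(f)=\cont(h)^n\cont(fh)$. Cancelling $\cont(h)^n$ gives $(\cont(f)\cont(h))^\ast=\cont(fh)^\ast$. For $g\neq0$, write $f\preceq g$ when $\cont(f)\subseteq\cont(g)^\ast$. This relation is transitive and, by \eqref{eq:mult} and cancellation,
$$
f\preceq g\iff fh\preceq gh\qquad(h\neq0).
$$
So the condition $f\preceq g$ depends only on the fraction $f/g$. The set $T$ is closed under sums, by passing to a common denominator. It is closed under products, since $f\preceq g$ and $f'\preceq g'\,$ give $ff'\preceq gf'\preceq gg'$ when $f'\neq0$. It contains $D[X]$, and it contains $a/f$ whenever $f\neq0$ and $a\in\cont(f)$. Thus Lemma \ref{bezout} applies.

If $F=\cont(g)\in\f(D)$, then $FT\cap K=gT\cap K=\{a\in K\mid a\preceq g\}=F^\ast$. Taking the union over all such $F\subseteq E$ gives $ET\cap K=E^\ast$.
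\end{proof}

\begin{teor}\label{main-kr}
Let $D$ be an integral domain and let $B=\Kr(D)$.
\begin{enumerate}[\rm(1)]
\item The assignment $s_Y\mapsto\wedge_{\theta(Y)}$ defines a continuous bijection
$$\Theta:\SStarsp(B)\longrightarrow\SStarval(D).$$
\item The map $\Theta$ restricts to a homeomorphism $\SStarspf(B)\to\SStareabf(D)$.
\end{enumerate}
\end{teor}
\begin{proof}
(1) Let $\star=s_Y$ and $Z:=\theta(Y)$. For $E\in\FF(D)$,
\begin{equation}\label{eq:theta}
(EB)^\star\cap K=\bigcap_{V\in Z}(EV(X)\cap K)=E^{\wedge_Z}.
\end{equation}
So $\Theta$ is well defined, and it is continuous because $\Theta^{-1}(\V_E)=\V_{EB}$. It is surjective because $\theta$ is.

For injectivity, let $Z^\uparrow$ be the set of $V\in\Zar(D)$ that contain a member of $Z$; it includes $K$. Since $W\subseteq V$ implies $W(X)\subseteq V(X)$, we have $N^\star=\bigcap_{V\in Z^\uparrow}NV(X)$ for all $N\in\FF(B)$. So it suffices to recover $Z^\uparrow$ from $\wedge_Z$. Let $V\neq K$ have maximal ideal $M$, and let $W\in Z$. If $W\subseteq V$, then $MW\subseteq M$. Otherwise, the inverse of any element of $W\setminus V$ lies in $M$, and so $1\in MW$. Hence $V\in Z^\uparrow$ if and only if $1\notin M^{\wedge_Z}$.

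(2) Let $\star\in\SStarspf(B)$ and $\ast:=\Theta(\star)$. Every finitely generated $B$-submodule of $EB$ lies in $FB$ for some $F\in\f(D)$ with $F\subseteq E$. So $\ast$ is of finite type, by \eqref{eq:theta}. If $FG\subseteq(FH)^\ast$ with $F,G,H\in\f(D)$, then $FGB\subseteq(FHB)^\star$. Since $FB$ is principal, $G\subseteq(HB)^\star\cap K=H^\ast$. So $\ast$ is \eab.

Conversely, let $\ast\in\SStareabf(D)$ and $T:=\Kr(D,\ast)$. The operation $N\mapsto NT$ on $B$ is of finite type. It is spectral, because $NT=\bigcap_{Q\in\spec(T)}NT_Q$ and each $T_Q$, being a valuation overring of $B$, is a localization of $B$ at a prime. By Lemma \ref{krull} and \eqref{eq:theta}, its image under $\Theta$ is $\ast$.

The restriction is thus a continuous bijection. Every member of $\f(B)$ has the form $(g/f)B$ with $f,g\in K[X]$ nonzero, and
$$
1\in((g/f)B)^\star\iff fB\subseteq(gB)^\star\iff\cont(f)\subseteq(\cont(g)B)^\star\iff\cont(f)\subseteq\cont(g)^{\Theta(\star)}.
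$$
So the restriction carries the subbasic set $\V_{(g/f)B}$ onto the open set $\W(\cont(f),\cont(g))$, and it is a homeomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CLN} T. Coquand, H. Lombardi and S. Neuwirth, \emph{Lattice-ordered groups generated by an ordered group and regular systems of ideals}, arXiv:1701.05115.

\bibitem{DST} M. Dickmann, N. Schwartz and M. Tressl, \emph{Spectral Spaces}, Cambridge University Press, 2019.

\bibitem{DoFo} D. E. Dobbs and M. Fontana, \emph{Kronecker function rings and abstract Riemann surfaces}, J. Algebra \textbf{99} (1986), 263--274.

\bibitem{Er} Yu. L. Ershov, \emph{Spectra of rings and lattices}, Sibirsk. Mat. Zh. \textbf{46} (2005), no. 2.

\bibitem{Fi} C. A. Finocchiaro, \emph{Spectral spaces and ultrafilters}, Comm. Algebra \textbf{42} (2014), 1496--1508.

\bibitem{FFS} C. A. Finocchiaro, M. Fontana and D. Spirito, \emph{Spectral spaces of semistar operations}, J. Pure Appl. Algebra \textbf{220} (2016), 2897--2913; arXiv:1601.03522.

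\bibitem{Vietoris} C. A. Finocchiaro, M. Fontana and D. Spirito, \emph{The upper Vietoris topology on the space of inverse-closed subsets of a spectral space and applications}, arXiv:1805.12454.

\bibitem{FiSp} C. A. Finocchiaro and D. Spirito, \emph{Some topological considerations on semistar operations}, J. Algebra \textbf{409} (2014), 199--218.

\bibitem{Suprema} C. A. Finocchiaro and D. Spirito, \emph{Suprema in spectral spaces and the constructible closure}, arXiv:1906.07053.

\bibitem{FoHu} M. Fontana and J. A. Huckaba, \emph{Localizing systems and semistar operations}, in: Non-Noetherian Commutative Ring Theory, Kluwer, 2000, 169--197.

\bibitem{FoLo} M. Fontana and K. A. Loper, \emph{Kronecker function rings: a general approach}, in: Ideal Theoretic Methods in Commutative Algebra, Dekker, 2001, 189--205.

\bibitem{Gi} R. Gilmer, \emph{Multiplicative Ideal Theory}, Dekker, 1972.

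\bibitem{HK} F. Halter-Koch, \emph{Kronecker function rings and generalized integral closures}, Comm. Algebra \textbf{31} (2003), 45--59.

\bibitem{Ho} M. Hochster, \emph{Prime ideal structure in commutative rings}, Trans. Amer. Math. Soc. \textbf{142} (1969), 43--60.

\bibitem{Krull} W. Krull, \emph{Beitr\"age zur Arithmetik kommutativer Integrit\"atsbereiche}, Math. Z. \textbf{41} (1936), 545--577.

\bibitem{OM} A. Okabe and R. Matsuda, \emph{Semistar-operations on integral domains}, Math. J. Toyama Univ. \textbf{17} (1994), 1--21.

\bibitem{Sch} S. Schr\"oer, \emph{A simple proof for Hochster's Theorem}, arXiv:2606.20016.

\bibitem{Sp} D. Spirito, \emph{Topological properties of localizations, flat overrings and sublocalizations}, arXiv:1805.10901.

\end{thebibliography}

\end{document}
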